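\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalheight=23 true cm, totalwidth=16 true cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{theononumber}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\s}{\sigma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\ol}{\overline}

\title{L\"uroth's theorem for difference fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12H10, 12F20, 14E08, 14L15, 37B10}
\keywords{Difference field, L\"uroth's theorem, \'etale difference algebraic group, group shift}

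\begin{document}
\maketitle

\begin{abstract}
L\"uroth's theorem has a differential analog, due to Ritt and Kolchin, but its literal difference analog is false. We show that in characteristic zero the failure is completely accounted for by \'etale difference algebraic groups. Every difference subfield of difference transcendence degree one in a field of difference rational functions lies in a smallest subfield of the form $k\la w\ra$. It is the field of invariants of an \'etale difference algebraic subgroup of $\PGL_2$ acting on $w$. This group is finite outside one explicit family, and it is trivial if the subfield is relatively algebraically closed. More generally, we classify the difference curves dominated by a benign difference field.
\end{abstract}

\section{Introduction}

By L\"uroth's theorem, every field $L$ with $k\subsetneq L\subseteq k(y)$ is generated over $k$ by one element. Ritt \cite{Ritt} and Kolchin \cite{Kol47} proved the same for ordinary differential fields of characteristic zero. Their result extends to subfields of differential transcendence degree one in several variables \cite[p.~164]{Kol73}, and it is the starting point of the birational geometry of differential curves.

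For difference fields the statement is false. Let $k$ be a field with an automorphism $\s$, and let $k\la y\ra=k(\s^j(y):j\in\Z)$ be the field of difference rational functions. The subfield $k\la y^2,\s(y)/y\ra$ is not \emph{simple}, that is, it is not of the form $k\la w\ra$. This elementary example leaves open what the difference subfields of $k\la y\ra$ are. To our knowledge, no substitute for the theorem of Ritt and Kolchin has been available.

The subfield in the example consists of the invariants of the group defined by $g^2=1$, $\s(g)=g$, acting through $y\mapsto gy$. This is an \'etale difference algebraic group. Such groups have no nontrivial differential counterpart beyond the finite \'etale algebraic groups. Their structure was determined by Wibmer \cite{Wib}. Our main result says that they are the only obstruction to L\"uroth's theorem, and it determines which of them occur. For a polynomial $f=\sum f_j\s^j$ we write $z^f=\prod\s^j(z)^{f_j}$.

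\begin{theononumber}[Theorem \ref{theo: main}]
Let $k$ be an inversive difference field of characteristic zero and let $y$ be a finite tuple of difference indeterminates. Let $k\subseteq L\subseteq k\la y\ra$ be an inversive difference field of difference transcendence degree one over $k$. (If $y$ is a single variable, this only excludes $L=k$.)
\begin{enumerate}
\item Among the simple difference subfields of $k\la y\ra$ containing $L$ there is a smallest one, $k\la w\ra$.
\item We have $L=k\la w\ra^G$ for an \'etale difference algebraic subgroup $G$ of $\PGL_2$, acting on $w$ by M\"obius transformations.
\item If $L$ is relatively algebraically closed in $k\la y\ra$, then $L=k\la w\ra$.
\item The group $G$ is finite unless, over $\ol k$ and after a M\"obius transformation of $w$,
$$L=k\big\la w^2+w^{-2},\ (w+w^{-1})^f(w-w^{-1})^g\big\ra$$
for two distinct nonzero polynomials $f,g$ in $\s$ with coefficients in $\{0,1\}$.
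\end{enumerate}
\end{theononumber}

The pair $(w,G)$ is unique up to M\"obius transformations and shifts. One consequence is that any intersection of simple subfields is simple or equal to $k$ (Corollary \ref{cor: intersection}). Subfields that are not inversive are covered up to a power of $\s$ (Corollary \ref{cor: non-inversive}).

The main difficulty lies in (3), which can be stated without difference algebra. Let $u(y_0,\ldots,y_d)$ be a rational function whose generic fiber is geometrically irreducible. Then, for every $m$, the system
$$u(y_0,\ldots,y_d)=c_0,\quad u(y_1,\ldots,y_{d+1})=c_1,\quad\ldots,\quad u(y_m,\ldots,y_{d+m})=c_m$$
with generic right-hand sides is again geometrically irreducible (Theorem \ref{theo: closed}). This is not a formal fact. It fails in characteristic $p$, and it fails if the $y_j$ range over an elliptic curve with complex multiplication (Examples \ref{ex: CM} and \ref{ex: char p}).

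Part of the main theorem survives when affine space is replaced by an arbitrary variety $X$. Let $k\la X\ra$ be the difference field generated by a generic sequence of points of $X$. Over an algebraically closed base, we show that its subfields of difference transcendence degree one are of the form $k\la C\ra^G$, for a curve $C$ and an \'etale difference group $G$ of automorphisms of $C$. The pair $(C,G)$ is essentially unique (Theorem \ref{theo: curves} and Proposition \ref{prop: uniqueness}). We do not classify subfields of higher difference transcendence degree, nor subfields in positive characteristic.

\medskip

Besides \cite{Ritt,Kol47}, the closest earlier results known to us are the following. Li and Wei \cite{LW} characterize the simple subfields in the partial differential case. Rovinsky \cite{Rov} studies the subfields of $k(y_j:j\in\Psi)$ that are invariant under \emph{all} permutations of an infinite set $\Psi$, and describes them as fields of invariants. His proof relies on semilinear representations of the symmetric group, whereas we have only one shift at our disposal. Two of our steps parallel his treatment of algebraic extensions: the use of minimal polynomials in Proposition \ref{prop: E}, and the passage to a closed subgroup of a product of Galois groups. Proposition \ref{prop: E}, which only determines $L$ up to an algebraic extension, is close in spirit to work on flat discrete-time control systems \cite{AM,KSD}. Lemma \ref{lemma: three fields} is known from \cite{CH}, and Lemma \ref{lemma: Ribet} is a variant of a lemma of Ribet \cite{Rib}.

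\medskip

The article is organized as follows. Section \ref{sec: prelim} fixes the notation. In Section \ref{sec: curves} we attach a curve and an \'etale difference group to every subfield of $k\la X\ra$ of difference transcendence degree one. In Section \ref{sec: closed} we take $X$ to be affine space and use ramification to treat the relatively algebraically closed subfields. Section \ref{sec: Luroth} contains the proof of the main theorem, its corollaries and examples.

\section{Preliminaries and notation}\label{sec: prelim}

Except in Example \ref{ex: char p}, all fields have characteristic zero. A \emph{$\s$-field} is a field with an automorphism $\s$, and a \emph{$\s$-subfield} $L$ is required to satisfy $\s(L)=L$. We fix a $\s$-field $k$, and all subfields are understood to contain $k$. For an element or tuple $z$ we write $z_j=\s^j(z)$ and $k\la z\ra=k(z_j:j\in\Z)$. For a subfield $E$ we use $E_j$ and $k\la E\ra$ in the same way. A bar denotes algebraic closure.

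\subsection{Field theory}
We use the following standard facts. For the first two see \cite[Chapter VIII]{Lang}.
\begin{itemize}
\item[(F1)] An extension $P/M$ is regular if and only if $M$ is relatively algebraically closed in $P$. If $P/M$ is regular and $P,Q$ are free over $M$, then $P,Q$ are linearly disjoint over $M$ and $PQ/Q$ is regular.
\item[(F2)] Let $P,Q$ be linearly disjoint over $M$, and let $M\subseteq P'\subseteq P$ and $M\subseteq Q'\subseteq Q$. Then $PQ'$ and $P'Q$ are linearly disjoint over $P'Q'$. If $P/P'$ and $Q/Q'$ are regular, so is $PQ/P'Q'$.
\item[(F3)] For a field $P$ and a finite tuple $z$ there is a smallest subfield $P_0\subseteq P$ such that $P_0(z)$ and $P$ are linearly disjoint over $P_0$. It is the field of definition of the ideal of $z$ over $P$ \cite[Chapter I]{Weil}.
\item[(F4)] A subfield of transcendence degree one of a rational function field over $k$ is of the form $k(u)$ \cite{Igu,Sam}.
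\item[(F5)] If a field is generated over $k$ by finitely many elements and their images under $\s,\s^2,\ldots$, then so is every subfield mapped into itself by $\s$ (\cite{Cohn}, \cite[Theorem 4.4.1]{Levin}).
\end{itemize}

\subsection{Benign difference fields}
Let $X$ be a geometrically integral variety over $k$. For $j\in\Z$ let $k(X)_j$ be the base change of $k(X)$ along $\s^j$. The field of fractions $K=k\la X\ra$ of $\bigotimes_{j\in\Z}k(X)_j$ is a $\s$-field, with $\s$ shifting the factors. Following the terminology of \cite{Levin,Wib} for the \'etale case, we call it \emph{benign}. For affine space it is the field $k\la y\ra$.

For $I\subseteq\Z$ let $K_I$ be the compositum of the factors with index in $I$, so that $K_\emptyset=k$. The extension $K/K_I$ is regular, and $K_I,K_J$ are linearly disjoint over $K_{I\cap J}$. We abbreviate $K_{\leq b}$, $K_{\geq a}$ and so on. For a subfield $L$ we put $L_I=L\cap K_I$.

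For $z\in K\smallsetminus k$ let $[\lambda(z),\rho(z)]$ be the smallest interval $I$ with $z\in K_I$. The \emph{width} of $z$ is $\rho(z)-\lambda(z)$. The element $z$ is transcendental over $K_{<\rho(z)}$ and over $K_{>\lambda(z)}$. In particular, the $z_j$ are algebraically independent over $k$.

Thus a $\s$-subfield $L$ has \emph{$\s$-transcendence degree one} if and only if $L\neq k$ and there are no $z,z'\in L$ such that all $z_j,z_j'$ are algebraically independent over $k$. The relative algebraic closure of $L$ in $K$ is then also a $\s$-subfield of $\s$-transcendence degree one.

\begin{lemma}\label{lemma: width}
Let $u,z\in K\smallsetminus k$ with $z$ algebraic over $k\la u\ra$. There are $i\leq j$ such that $z$ is algebraic over $k(u_i,\ldots,u_j)$ and
$$\lambda(z)=\lambda(u)+i,\qquad \rho(z)=\rho(u)+j.$$
In particular, the width of $z$ is at least that of $u$. If $z\in k\la u\ra$, then $z\in k(u_i,\ldots,u_j)$.
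\end{lemma}
\begin{proof}
Choose $[i,j]$ minimal such that $z$ is algebraic over $k(u_i,\ldots,u_j)$. Then $\rho(z)\leq\rho(u)+j$. By exchange, $u_j$ is algebraic over $k(u_i,\ldots,u_{j-1},z)$, and this forces equality. The argument for $\lambda$ is symmetric. Finally, $k(u_i,\ldots,u_j)$ is relatively algebraically closed in $k\la u\ra$.
\end{proof}

\subsection{\'Etale difference groups acting on curves}\label{subsec: groups}
Assume that $k$ is algebraically closed. Let $C$ be a smooth projective curve and let $H$ be a finite group of $k$-automorphisms of $k(C)$. Put $H_j=\s^jH\s^{-j}$, which acts on $k(C)_j$. Then $\prod_{j}H_j$ is the Galois group of $k\la C\ra$ over $k\la C/H\ra$. We identify it with $H^\Z$. The map $g\mapsto\s^{-1}g\s$ becomes the shift.

\begin{defi}
An \emph{\'etale $\s$-subgroup} of $\Aut(C)$ is a closed subgroup $G$ of some $H^\Z$ that is mapped onto itself by the shift. We always choose $H$ so that $G$ projects onto $H_0$, and call $H$ the \emph{alphabet} of $G$. The group $G$ is \emph{diffuse} if $G\cap H_0=1$, that is, if no element of $G$ has exactly one nontrivial coordinate.
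\end{defi}

The field of invariants $k\la C\ra^G$ is a $\s$-subfield of $k\la C\ra$. Every finite $G$ is diffuse.

The image of $G$ in $H^{\mathbb N}$ is a profinite group with an expansive endomorphism. By the equivalence of categories in \cite[Section 5]{Wib}, it is an \'etale difference algebraic group in the sense of that paper, and $G$ is recovered from it as the inverse limit under the shift. The finite groups $G$ correspond to strongly $\s$-\'etale groups.

\section{Difference curves dominated by a benign difference field}\label{sec: curves}

In this section $k$ is algebraically closed and $K=k\la X\ra$ for an arbitrary variety $X$. We fix an algebraic closure $\Omega$ of $K$ and an extension of $\s$ to $\Omega$. Throughout, $L$ is a $\s$-subfield of $K$ of $\s$-transcendence degree one.

\subsection{Elements of minimal width}
We first show that the elements of minimal width generate $L$ up to an algebraic extension.

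\begin{lemma}\label{lemma: free}
For every $b\in\Z$, the extension $L_{\leq b+1}/L_{\leq b}$ has transcendence degree one, and $L$ and $K_{\leq b}$ are free over $L_{\leq b}$. Likewise, $L$ and $K_{\geq b}$ are free over $L_{\geq b}$.
\end{lemma}
\begin{proof}
Choose $z\in L\smallsetminus k$ with $\rho(z)=0$. Suppose that some $z'\in L_{\leq0}$ is transcendental over $L_{\leq-1}(z)$. Then, for every $j$, the elements $z_j,z_j'\in L_{\leq j}$ are algebraically independent over $L_{\leq j-1}$. So all $z_j,z_j'$ are algebraically independent over $k$, which is impossible.

Hence $z_j$ is a transcendence basis of $L_{\leq j}/L_{\leq j-1}$, and $z_{b+1},z_{b+2},\ldots$ is a transcendence basis of $L/L_{\leq b}$. It remains algebraically independent over $K_{\leq b}$. The last statement follows by symmetry.
\end{proof}

\begin{prop}\label{prop: E}
Let $d$ be the minimal width of an element of $L\smallsetminus k$ and put $E=L_{[0,d]}$. Then $E$ is a function field of one variable over $k$, and $L$ is algebraic over $k\la E\ra$. The number $d$ does not change when $L$ is replaced by its relative algebraic closure in $K$.
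\end{prop}
\begin{proof}
Assume first that $L$ is relatively algebraically closed in $K$. Let $b\geq-1$, let $z$ be a finite tuple from $L_{\geq0}$, and let $P_0$ be the field of definition of the ideal of $z$ over $K_{\leq b}$.

The extension $K_{\leq b}/L_{\leq b}$ is regular. By Lemma \ref{lemma: free} and (F1), the fields $L$ and $K_{\leq b}$ are linearly disjoint over $L_{\leq b}$. Hence $P_0\subseteq L_{\leq b}$. The fields $K_{\geq0}$ and $K_{\leq b}$ are linearly disjoint over $K_{[0,b]}$, so also $P_0\subseteq K_{[0,b]}$. Thus $P_0\subseteq L_{[0,b]}$, and $z$ has the same transcendence degree over $L_{[0,b]}$ as over $K_{\leq b}$.

If $z$ is taken from $L_{[0,b+1]}$, this degree is at most one by Lemma \ref{lemma: free}. Since $L_{[0,d-1]}=k$, it follows that $L_{[0,b]}$ has transcendence degree at most $b-d+1$ over $k$ for $b\geq d$. For $u\in E\smallsetminus k$, this field contains $u_0,\ldots,u_{b-d}$. So it is algebraic over $k(u_0,\ldots,u_{b-d})$. Shifting, we find that $L$ is algebraic over $k\la u\ra$. Also, $E$ has transcendence degree one, and it is finitely generated because $K_{[0,d]}$ is.

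In general, let $L'$ be the relative algebraic closure of $L$, with minimal width $d'\leq d$. Choose $v\in L'_{[0,d']}\smallsetminus k$. By Lemma \ref{lemma: free}, $v$ is algebraic over $L_{\leq d'}$ and over $L_{\geq0}$. So the coefficients of its minimal polynomial over $L$ are algebraic over both $K_{\leq d'}$ and $K_{\geq0}$. Therefore they lie in $L_{[0,d']}$. They do not all lie in $k$, so $d=d'$. The remaining claims for $L$ now follow from those for $L'$.
\end{proof}

\subsection{Algebraic elements}
Next we show that algebraic functions of several shifts of $u$ can occur in $K$ only as rational combinations of algebraic functions of one shift at a time. The following lemma is taken from \cite[Section 1]{CH}. We include a proof.

\begin{lemma}\label{lemma: three fields}
Let $A,B,M$ be finitely generated extensions of $k$ in $\Omega$ that are algebraically independent over $k$. Then $\ol{AB}\cap\big(\ol{AM}\cdot\ol{BM}\big)=\ol A\cdot\ol B$.
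\end{lemma}
\begin{proof}
Let $t=(t_1,\ldots,t_e)$ be a transcendence basis of $M/k$, and let $z$ belong to the left-hand side. Write $z=x/x'$, with $x,x'$ in the ring generated by finitely many $a_i\in\ol{A(t)}$ and $b_i\in\ol{B(t)}$. Choose nonzero $h\in A[t]$ and $h'\in B[t]$ such that the $a_i$ are integral over $A[t,1/h]$ and the $b_i$ are integral over $B[t,1/h']$.

The spectrum of $R=\ol{AB}[t,a_i,b_i,1/(hh'x')]$ dominates affine $e$-space over $\ol{AB}$, in which $k^e$ is dense. So there is an $\ol{AB}$-algebra homomorphism $\varphi\colon R\to\ol{AB}$ with $\varphi(t)\in k^e$. Then $\varphi(a_i)\in\ol A$ and $\varphi(b_i)\in\ol B$. Hence $z=\varphi(x)/\varphi(x')\in\ol A\cdot\ol B$.
\end{proof}

\begin{prop}\label{prop: product}
Let $u\in K\smallsetminus k$. Every element of $K$ that is algebraic over $k\la u\ra$ lies in the compositum of the fields $\ol{k(u_j)}$, $j\in\Z$.
\end{prop}
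\begin{proof}
We may assume that $\lambda(u)=0$. Put $d=\rho(u)$ and $U_{[a,b]}=\ol{k(u_a,\ldots,u_b)}$, and write $U_j=U_{[j,j]}$. Let $z\in K\cap U_{[a,b]}$. We claim that
\begin{equation}\label{eq: cut}
z\in U_{[a,j]}\cdot U_{[j+1,b]}\qquad\text{for } a\leq j<b.
\end{equation}

Put $A=k(u_a,\ldots,u_j)$, $B=k(u_{j+1},\ldots,u_b)$ and $M=K_{[j+1,j+d]}$. The fields $P=K_{\leq j+d}\supseteq AM$ and $Q=K_{\geq j+1}\supseteq BM$ are linearly disjoint over $M$, and $PQ=K$. The generators of $A$ are algebraically independent over $Q$, and those of $B$ are algebraically independent over $P$. So $A,B,M$ are algebraically independent over $k$.

Let $P'$ and $Q'$ be the relative algebraic closures of $AM$ in $P$ and of $BM$ in $Q$. By (F2), $K/P'Q'$ is regular. Hence $z\in P'Q'\subseteq\ol{AM}\cdot\ol{BM}$, and Lemma \ref{lemma: three fields} gives (\ref{eq: cut}).

We now show by induction on $j$ that $z\in U_a\cdots U_j\cdot U_{[j+1,b]}$. For $j=a$ this is (\ref{eq: cut}). For $a<j<b$, the induction hypothesis and (\ref{eq: cut}) give
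$$z\in (U_a\cdots U_j)\cdot U_{[j,b]}\quad\text{and}\quad z\in U_{[a,j]}\cdot(U_j\,U_{[j+1,b]}).$$
Since $U_{[a,j]}$ and $U_{[j,b]}$ are linearly disjoint over $U_j$, the intersection of these two fields is $U_a\cdots U_j\cdot U_{[j+1,b]}$ by (F2). The case $j=b-1$ is the proposition.
\end{proof}

\subsection{The curve and the group}\label{subsec: construction}
Let $d$ and $E$ be as in Proposition \ref{prop: E}, so that $E_j=L_{[j,j+d]}$. Let $D$ be the compositum of the fields $\ol{E_j}$. These are linearly disjoint over $k$, so
$$\Gal(D/k\la E\ra)=\prod_{j\in\Z}\Pi_j,\qquad\Pi_j=\Gal(\ol{E_j}/E_j).$$
By Propositions \ref{prop: E} and \ref{prop: product} we have $k\la E\ra\subseteq L\subseteq D$. Put
$$\Gamma=\Gal(D/L),\qquad N_j=\Gamma\cap\Pi_j,\qquad F_j=\ol{E_j}^{\,N_j}.$$
These objects depend only on the subfields $L$ and $K_I$, and not otherwise on $\s$. Since $\s$ normalizes $\Gamma$, we have $F_j=\s^j(F_0)$.

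\begin{theo}\label{theo: curves}
The field $F_0$ is the function field of a curve $C$, and $L=k\la C\ra^G$ for a diffuse \'etale $\s$-subgroup $G$ of $\Aut(C)$.
\end{theo}
\begin{proof}
As $K_{[j,j+d]}$ is relatively algebraically closed in $K$, we have $L\cap\ol{E_j}=E_j$. So $\Gamma$ projects onto $\Pi_j$. Since $N_j$ is normal in $\Gamma$, it is normal in $\Pi_j$, and $F_j/E_j$ is Galois.

By (F5), applied to $L_{\geq0}\subseteq K_{\geq0}$, the field $L$ is generated by the shifts of finitely many elements. So $L\subseteq k\la F'\ra$ for a finite extension $F'$ of $E$. Then $\Gal(\ol E/F')\subseteq N_0$, that is, $F_0\subseteq F'$. Thus $F_0=k(C)$ for a curve $C$, and $H=\Gal(F_0/E)$ is finite.

The closed group $\Gamma$ contains $\prod_jN_j$. Hence $L\subseteq k\la F_0\ra=k\la C\ra$, and $L$ is the fixed field of $G=\Gamma/\prod_jN_j\subseteq H^\Z$. This group is normalized by $\s$. It is diffuse by the definition of $N_0$.
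\end{proof}

The next proposition shows that the fields $F_j$ are invariants of the abstract $\s$-field $L$, up to renumbering.

\begin{prop}\label{prop: uniqueness}
Let $G'$ be a diffuse \'etale $\s$-subgroup of $\Aut(C')$ for a curve $C'$. Let $\varphi\colon k\la C'\ra\to\Omega$ be an embedding of fields over $k$ that restricts to an isomorphism of $\s$-fields $k\la C'\ra^{G'}\to L$. Then there is an $m\in\Z$ such that $\varphi(k(C')_j)=F_{j+m}$ for all $j$. Consequently, $\varphi$ carries $G'$ to $G$.
\end{prop}
\begin{proof}
Put $F_j'=\varphi(k(C')_j)$ and $E_j'=L\cap\ol{F_j'}=L\cap F_j'$. Then $F'_j/E'_j$ is Galois with group the alphabet of $G'$, and $\s(E_j')=E'_{j+1}$.

Choose $u\in E'_0\smallsetminus k$. Since $L$ is algebraic over $k\la u\ra$, Lemma \ref{lemma: width} shows that $u$ has minimal width in $L$. So $u\in E_m$ for some $m$. It follows that $\ol{F_j'}=\ol{k(u_j)}=\ol{E_{j+m}}$ and $E_j'=E_{j+m}$.

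Hence $\Gamma$ is the preimage of $G'$ under $\prod_j\Pi_{j+m}\to\prod_j\Gal(F_j'/E'_j)$. Because $G'$ is diffuse, $N_{j+m}=\Gal(\ol{E_{j+m}}/F_j')$.
\end{proof}

\section{Relatively algebraically closed subfields}\label{sec: closed}

We keep the notation of Section \ref{sec: curves} and now assume that $K=k\la y\ra$ for a finite tuple $y$ of $\s$-indeterminates. Our goal is to show that $k\la u\ra$ is relatively algebraically closed in $K$ whenever $k(u)$ is. The idea is that decomposition groups in a cover of a curve are cyclic. A relation between covers of $k(u_i)$ for different $i$ would produce a decomposition group that is too large for this.

\subsection{Ramification}
A \emph{prime} is an irreducible polynomial $p\in k[y_j:j\in\Z]$, taken up to a scalar. It defines a discrete valuation $\nu_p$ of $K$. We use the fact that, over an algebraically closed field of characteristic zero, a finite extension of a rational function field that is unramified at all irreducible polynomials is trivial. This follows from purity of the branch locus and the simple connectedness of affine space \cite{SGA}.

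Let $M\neq K$ be a finite Galois extension of $K$. It is defined over some $K_{[a,b]}$, so the set of primes that ramify in $M$ is finite and nonempty. Let $\lambda(M)$ be the minimum of $\lambda(p)$ over this set, and let $\rho(M)$ be the maximum of $\rho(p)$. Replacing $M$ by $\s(M)$ increases both numbers by one.

\begin{lemma}\label{lemma: large}
Let $p$ be a prime with $\lambda(p)<\lambda(M)$ and $\rho(p)<\rho(M)$. Then $p$ is unramified in $M$, and its decomposition groups contain a nontrivial normal subgroup of $\Gal(M/K)$.
\end{lemma}
\begin{proof}
The first claim holds by the definition of $\lambda(M)$. Put $s=\lambda(M)$ and $t=\rho(M)$.

No prime involving a variable of index less than $s$ ramifies in $M$. So $M\ol{K_{\geq s}}$ is unramified at all irreducible polynomials of $\ol{K_{\geq s}}[y_j:j<s]$, and hence $M\subseteq K\ol{K_{\geq s}}$. As $K/K_{\geq s}$ is regular, $M=KM_0$ for a Galois extension $M_0/K_{\geq s}$ with the same Galois group.

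Put $k_0=K_{[s,t-1]}$ and let $Y$ be the family of all variables of index at least $t$, so that $K_{\geq s}=k_0(Y)$. Since $\lambda(p)<s$, the valuation $\nu_p$ is trivial on $K_{\geq s}$. Since $\rho(p)<t$, its residue field is $\kappa(Y)$, where $\kappa\supseteq k_0$ is the residue field of $\nu_p$ on $K_{<t}$ and $Y$ is algebraically independent over $\kappa$.

A decomposition group of $p$ is therefore $\Gal(M_0\kappa(Y)/\kappa(Y))$, for a suitable embedding of $M_0$ into $\ol{\kappa(Y)}$. It contains $\Gal(M_0\ol\kappa(Y)/\ol\kappa(Y))$. Because $\ol\kappa(Y)$ is regular over $\ol{k_0}(Y)$, the latter group equals
$$N=\Gal\big(M_0/M_0\cap\ol{k_0}(Y)\big).$$
This is a normal subgroup of $\Gal(M_0/K_{\geq s})$.

Finally, let $q$ be a prime with $\rho(q)=t$ that ramifies in $M$. Then $\nu_q$ is trivial on $k_0$, so $q$ is unramified in $K\ol{k_0}$. Hence $M_0\nsubseteq\ol{k_0}(Y)$ and $N\neq1$.
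\end{proof}

\begin{lemma}\label{lemma: cyclic}
Let $u\in K\smallsetminus k$ and let $F/k(u)$ be a finite Galois extension. If a prime $p$ ramifies in $KF$, then its decomposition groups in $\Gal(KF/K)$ are cyclic.
\end{lemma}
\begin{proof}
As $p$ ramifies, $\nu_p$ is nontrivial on $k(u)$. Restriction to $F$ embeds a decomposition group of $p$ into the decomposition group of a place of $F$ over $k(u)$. The latter is cyclic because $k$ is algebraically closed of characteristic zero.
\end{proof}

\subsection{Independence of shifted covers}
The following lemma reduces the problem to two types of covers. The commutator argument is due to Ribet \cite{Rib}.

\begin{lemma}\label{lemma: Ribet}
Let $S$ be a proper subgroup of a product $H_1\times\cdots\times H_m$ of finite groups, and assume that $S$ projects onto every factor. Then one of the following holds.
\begin{enumerate}
\item[(a)] For some prime number $\ell$ there are characters $\chi_j\colon H_j\to\mu_\ell$, not all trivial, such that $\prod_j\chi_j(s_j)=1$ for all $s\in S$.
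\item[(b)] There are $i<j$, a nonabelian simple group $Q$ and surjections $\alpha\colon H_i\to Q$ and $\beta\colon H_j\to Q$ such that $\alpha(s_i)=\beta(s_j)$ for all $s\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that both fail. Then $S$ maps onto the abelianization of $\prod_j H_j$. By Goursat's lemma it also maps onto every $H_i\times H_j$ with $i\neq j$.

Given $h_2,\ldots,h_m\in H_1$, choose $s^{(j)}\in S$ with first coordinate $h_j$ and $j$-th coordinate $1$. The iterated commutator of $s^{(2)},\ldots,s^{(m)}$ is $([h_2,\ldots,h_m],1,\ldots,1)$. Treating each factor in this way, we see that $S$ contains the $(m-1)$-st term of the lower central series of $\prod_j H_j$.

A subgroup of a nilpotent group that maps onto the abelianization is the whole group. So $S=\prod_j H_j$, a contradiction.
\end{proof}

\begin{theo}\label{theo: closed}
Let $u\in K\smallsetminus k$. If $k(u)$ is relatively algebraically closed in $K$, then so is $k\la u\ra$.
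\end{theo}
\begin{proof}
Let $F/k(u)$ be a finite Galois extension. Put $F_j=\s^j(F)$ and $H_j=\Gal(F_j/k(u_j))$. By Proposition \ref{prop: product} and shifting, it suffices to show that for all such $F$ and all $m$ the group
$$S=\Gal(KF_1\cdots F_m/K)\subseteq H_1\times\cdots\times H_m$$
is the full product. It projects onto every factor, since $k(u_j)$ is relatively algebraically closed in $K$. We exclude the two cases of Lemma \ref{lemma: Ribet}.

\medskip

{\bf Case (b).} There are Galois subextensions $F',F''$ of $F/k(u)$ with group $Q$ such that $K\s^i(F')=K\s^j(F'')$. Put $M'=KF'$ and $M''=KF''$, so that $M'=\s^{j-i}(M'')$. Choose a prime $p$ that ramifies in $M''$ and has $\lambda(p)=\lambda(M'')$. Then
$$\lambda(p)<\lambda(M')\quad\text{and}\quad\rho(p)\leq\rho(M'')<\rho(M').$$
By Lemma \ref{lemma: large}, the decomposition group of $p$ in $\Gal(M'/K)=Q$ is all of $Q$. But $p$ ramifies in $KF$, so this group is cyclic by Lemma \ref{lemma: cyclic}. This is a contradiction.

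\medskip

{\bf Case (a).} Let $J\neq\emptyset$ be the set of indices $j$ with $\chi_j\neq1$. By Kummer theory there are elements $a_j\in k(u)^\times$, $j\in J$, such that $M_j=K(a_j^{1/\ell})$ is a subfield of $KF$ of degree $\ell$ over $K$, and
\begin{equation}\label{eq: Kummer}
\prod_{j\in J}\s^j(a_j)\in(K^\times)^\ell.
\end{equation}
A prime $p$ ramifies in $M_j$ if and only if $\ell\nmid\nu_p(a_j)$.

Let $i$ be the smallest element of $J$ at which $\lambda(M_i)+i$ is minimal. Choose a prime $p$ that ramifies in $M_i$ and has $\lambda(p)=\lambda(M_i)$. Applying the valuation of $\s^i(p)$ to (\ref{eq: Kummer}), we find $j\in J\smallsetminus\{i\}$ such that $q=\s^{i-j}(p)$ ramifies in $M_j$. Then
$$\lambda(M_j)+j\leq\lambda(q)+j=\lambda(M_i)+i,$$
so $j>i$ by the choice of $i$. Consequently,
$$\lambda(q)<\lambda(p)=\lambda(M_i)\quad\text{and}\quad\rho(q)<\rho(p)\leq\rho(M_i).$$
By Lemma \ref{lemma: large}, $q$ is unramified in $M_i$ and has nontrivial decomposition group there.

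On the other hand, the decomposition group of $q$ in $\Gal(M_iM_j/K)$ is cyclic by Lemma \ref{lemma: cyclic}, so its order is at most $\ell$. It contains the inertia group, which is nontrivial because $q$ ramifies in $M_j$. Hence the two groups coincide, and so do their images in $\Gal(M_i/K)$. This contradicts the previous paragraph.
\end{proof}

\section{A L\"uroth theorem for difference fields}\label{sec: Luroth}

In this section we prove the main theorem. It remains to determine the infinite groups that can occur, and to descend to an arbitrary base field.

\subsection{Infinite diffuse groups}
In this subsection $k$ is algebraically closed.

\begin{lemma}\label{lemma: infinite}
The alphabet $H$ of an infinite diffuse group $G$ has two distinct minimal normal subgroups that are isomorphic.
\end{lemma}
\begin{proof}
By a theorem of Kitchens \cite{Kit}, $G$ is a shift of finite type. That is, for some $m$, a sequence belongs to $G$ as soon as each of its blocks of length $m+1$ occurs in $G$. Since $G$ is infinite, for large $n$ the blocks of length $n$ occurring in $G$ form a group of order greater than $|H|^{2m}$. So there is a nontrivial block whose first $m$ and last $m$ entries are trivial. Extending it by trivial entries gives a nontrivial element of $G$ with finite support.

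The elements of $G$ supported in a fixed finite interval form a finite normal subgroup. Hence $G$ has a finite minimal normal subgroup $W$ consisting of elements of finite support. After shifting, we may assume that the first nontrivial coordinate projection of $W$ has index $0$. Because $G$ projects onto $H$, each coordinate projection of $W$ is either trivial or an isomorphism onto a minimal normal subgroup of $H$.

Suppose that all nontrivial images are the same subgroup $A$. Given $a\in A$, choose an element of $W$ with entry $a$ at index $0$. Multiply it successively by elements of the shifts of $W$ starting at $1,2,\ldots$, so as to cancel the entries at $1,2,\ldots$. The products converge to an element of $G$ whose only entry different from $1$ is $a$, at index $0$. This contradicts diffuseness.
\end{proof}

\begin{prop}\label{prop: Klein}
Let $G$ be a diffuse \'etale $\s$-subgroup of $\PGL_2=\Aut(k(w)/k)$. Then $G$ is infinite if and only if, after a M\"obius transformation of $w$,
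\begin{equation}\label{eq: exceptional}
k\la w\ra^G=k\big\la w^2+w^{-2},\ (w+w^{-1})^f(w-w^{-1})^g\big\ra
\end{equation}
with distinct nonzero polynomials $f,g$ in $\s$ having coefficients in $\{0,1\}$. Every such pair $f,g$ occurs.
\end{prop}
\begin{proof}
A finite subgroup of $\PGL_2(k)$ is cyclic, dihedral, or isomorphic to $A_4$, $S_4$ or $A_5$. The last three have a unique minimal normal subgroup. In a cyclic group, or a dihedral group of order at least $6$, all minimal normal subgroups lie in one cyclic subgroup, so they have distinct orders. By Lemma \ref{lemma: infinite}, the alphabet of an infinite $G$ is therefore a Klein four group. After conjugation it is $H=\{w\mapsto\pm w^{\pm1}\}$.

The fixed field of $H$ is $k(t)$ with $t=w^2+w^{-2}$, and $(w\pm w^{-1})^2=t\pm2$. Put $R=\FF_2[\s^{\pm1}]$. By Kummer theory, the $\s$-fields between $k\la t\ra$ and $k\la w\ra$ correspond to the submodules $\Lambda$ of $R^2$. The field attached to $\Lambda$ is generated over $k\la t\ra$ by the elements $(w+w^{-1})^f(w-w^{-1})^g$ with $(f,g)\in\Lambda$. The corresponding group is the Pontryagin dual of $R^2/\Lambda$.

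As $R$ is a principal ideal domain, this group is infinite if and only if $\Lambda=R\cdot(f,g)$ for one pair $(f,g)$. We may take $f$ and $g$ to be polynomials. The group is then diffuse if and only if no nonzero linear form on $\FF_2^2$ vanishes on all coefficient pairs $(f_j,g_j)$. This means that $f$ and $g$ are distinct and nonzero.
\end{proof}

\subsection{The main theorem}
Now let $k$ be an arbitrary $\s$-field, and fix an extension of $\s$ to $\ol k$. For $w\in k\la y\ra\smallsetminus k$ and an \'etale $\s$-subgroup $G$ of $\Aut(\ol k(w)/\ol k)$, put $k\la w\ra^G=k\la w\ra\cap\ol k\la w\ra^G$. We identify the automorphism group of $\ol k(w_j)/\ol k$ with $\PGL_2(\ol k)$ by means of the coordinate $w_j$. We say that $G$ is \emph{defined over $k$} if it is stable under $\Gal(\ol k/k)$.

In this case the image of $G$ in $\PGL_2(\ol k)^{\mathbb N}$ is the group of $\ol k$-points of a pro-\'etale closed subgroup scheme over $k$. The image is stable under $(g_j)_j\mapsto(\s^{-1}(g_{j+1}))_j$, which says that the defining ideal is a difference ideal. Thus $G$ defines an \'etale difference algebraic subgroup of $\PGL_2$ over $k$ in the sense of \cite{Wib}.

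\begin{theo}\label{theo: main}
Let $k$ be a $\s$-field of characteristic zero, let $y$ be a finite tuple of $\s$-indeterminates, and let $L$ be a $\s$-subfield of $K=k\la y\ra$ of $\s$-transcendence degree one.
\begin{enumerate}
\item There is a smallest simple $\s$-subfield $k\la w\ra$ of $K$ containing $L$.
\item We have $L=k\la w\ra^G$ for a diffuse \'etale $\s$-subgroup $G$ of $\PGL_2$ defined over $k$. Among such descriptions of $L$ with $w\in K$, the pair $(w,G)$ is unique up to replacing $w$ by a M\"obius transform of some $w_m$.
\item If $L$ is relatively algebraically closed in $K$, then $L=k\la w\ra$.
\item Either $G$ is finite, or $\ol kL$ is one of the fields {\rm(\ref{eq: exceptional})} over $\ol k$.
\end{enumerate}
In particular, $L$ is simple if and only if $G$ is trivial.
\end{theo}
\begin{proof}
{\bf Step 1: $k$ algebraically closed.} We use the notation of Section \ref{subsec: construction}. Let $L'$ be the relative algebraic closure of $L$ in $K$. By Proposition \ref{prop: E} and (F4), we have $L'_{[0,d]}=k(v)$ for some $v$, and $L'$ is algebraic over $k\la v\ra$. The field $k(v)$ is relatively algebraically closed in $K$. So Theorem \ref{theo: closed} gives $L'=k\la v\ra$.

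From $L\subseteq k\la v\ra$ we obtain $\Gal(\ol E/k(v))\subseteq N_0$, that is, $F_0\subseteq k(v)$. Hence $F_0=k(w)$ for some $w\in K$. By Theorem \ref{theo: curves}, $L=k\la w\ra^G$ with $G$ diffuse.

If also $L=k\la w'\ra^{G'}$ with $w'\in K$ and $G'$ diffuse, then $k(w')=k(w_m)$ for some $m$, by Proposition \ref{prop: uniqueness}. The group is determined as the Galois group of $k\la w\ra/L$. This proves (2).

Now suppose that $L\subseteq k\la z\ra$ with $z\in K$. We apply (2) with $k\la z\ra$ in place of $K$ and obtain such a pair $(w',G')$ with $w'\in k\la z\ra$. Therefore $k\la w\ra=k\la w'\ra\subseteq k\la z\ra$, which proves (1). Statement (3) holds because $k\la w\ra$ is algebraic over $L$, and (4) is Proposition \ref{prop: Klein}.

\medskip

{\bf Step 2: descent.} Apply Step 1 to $\ol kL\subseteq\ol kK$. The group $\Gal(\ol k/k)=\Gal(\ol kK/K)$ preserves $\ol kL$ and all the fields $\ol kK_I$. The field $F_0$ was defined in terms of these subfields alone, so it is preserved as well. By Galois descent, $F_0=\ol k\cdot(F_0\cap K)$. By (F4), $F_0\cap K=k(w)$ for some $w\in K$.

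Thus $\ol kL=\ol k\la w\ra^G$ with $w\in K$, and $G=\Gal(\ol k\la w\ra/\ol kL)$ is defined over $k$. For every subfield $M$ of $K$ we have $\ol kM\cap K=M$. Intersecting with $K$, we obtain $L=k\la w\ra^G$.

If $L\subseteq k\la z\ra$, then $\ol k\la w\ra\subseteq\ol k\la z\ra$ by Step 1, and so $k\la w\ra\subseteq k\la z\ra$. If $L=k\la w'\ra^{G'}$ with $G'$ diffuse and defined over $k$, then $\ol kL=\ol k\la w'\ra^{G'}$ by Galois descent. Step 1 gives $\ol k(w')=\ol k(w_m)$, and hence $k(w')=k(w_m)$. Statements (3) and (4) follow as before.
\end{proof}

\begin{cor}\label{cor: intersection}
The intersection of a nonempty family of simple $\s$-subfields of $k\la y\ra$ is simple or equal to $k$.
\end{cor}
\begin{proof}
If the intersection $L$ is not $k$, it has $\s$-transcendence degree one. The field $k\la w\ra$ of Theorem \ref{theo: main} lies in every member of the family, so it equals $L$.
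\end{proof}

\begin{cor}\label{cor: non-inversive}
Let $L$ be a subfield of $k(y_0,y_1,\ldots)$ with $\s(L)\subseteq L$, of $\s$-transcendence degree one over $k$. Then there are $w\in k(y_0,y_1,\ldots)$, a diffuse \'etale $\s$-subgroup $G$ of $\PGL_2$ defined over $k$, and $m\geq0$ such that
$$\s^m(L^+)\subseteq L\subseteq L^+,\qquad\text{where } L^+=k(w_0,w_1,\ldots)\cap k\la w\ra^G.$$
\end{cor}
\begin{proof}
Apply Theorem \ref{theo: main} to $L^*=\bigcup_j\s^{-j}(L)$ and shift $w$ so that $\lambda(w)=0$. By Lemma \ref{lemma: width}, $k\la w\ra\cap K_{\geq0}=k(w_0,w_1,\ldots)$. Hence $L^+=L^*\cap K_{\geq0}\supseteq L$. By (F5), $L^+$ is generated by the forward shifts of finitely many elements, and some power of $\s$ maps these elements into $L$.
\end{proof}

\subsection{Examples}
The first two examples illustrate the two alternatives in Theorem \ref{theo: main}\,(4).

\begin{ex}
Let $H$ be a nontrivial finite subgroup of $\PGL_2(k)$ whose elements are fixed by $\s$, and let $G\subseteq H^\Z$ be the group of constant sequences. Then $G$ is finite and hence diffuse. So $k\la w\ra^G$ is not simple. For $H=\{w\mapsto\pm w\}$ we obtain the field $k\la w^2,\s(w)/w\ra$ from the introduction.
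\end{ex}

\begin{ex}
Take $f=1$ and $g=\s$ in (\ref{eq: exceptional}). Then $L=k\la t,s\ra$, where
$$t=w^2+w^{-2},\qquad s=(w+w^{-1})\,\s(w-w^{-1}),\qquad s^2=(t+2)(\s(t)-2).$$
Here $R^2/\Lambda\cong R$, so $G$ is isomorphic to the full shift over $\Z/2\Z$. In the language of \cite{Wib}, $G$ is benign and $\s$-connected. By Theorem \ref{theo: main}\,(1), no simple $\s$-subfield of $k\la w\ra$ is a finite extension of $L$.
\end{ex}

The last two examples show that Theorem \ref{theo: closed} needs both the rationality of $X$ and the assumption on the characteristic. In both, $\s$ is the identity on $k$.

\begin{ex}\label{ex: CM}
Let $k=\mathbb C$, $X=\mathbb C/\Z[2i]$ and $Y=\mathbb C/\Z[i]$, and let $\pi\colon X\to Y$ be the natural isogeny of degree two. Let $x_j\in X(K)$ be the generic points generating $K=k\la X\ra$, and put
$$u=\pi(x_1)-i\,\pi(x_0)\in Y(K).$$
Since $\Z[2i]+i\Z[2i]=\Z[i]$, the corresponding homomorphism $X^2\to Y$ has connected fibers. So $k(u)$ is relatively algebraically closed in $K$. However,
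$$u_1+iu_0=\pi(x_0+x_2).$$
The pullback of $\pi$ along $(u_0,u_1)\mapsto u_1+iu_0$ is a connected double cover of $Y^2$. Thus the coordinates of $x_0+x_2$ generate a quadratic extension of $k\la u\ra$ inside $K$.

Let $L$ be the relative algebraic closure of $k\la u\ra$ in $K$. By Lemma \ref{lemma: width} we have $d=1$ and $E=k(u)$. As $L\neq k\la E\ra$, the group $G$ of Theorem \ref{theo: curves} is nontrivial, and $k\la C\ra$ is not contained in $K$.
\end{ex}

\begin{ex}\label{ex: char p}
Let $k$ be algebraically closed of characteristic $p$ and let $y$ be one variable. Put $\wp(z)=z^p-z$, choose $c\in\FF_{p^2}\smallsetminus\FF_p$, and let
$$u=\wp(y_1)-c\,\wp(y_0).$$
Modulo $\wp(k[y_0])$ we have $c\,\wp(y_0)\equiv(c^{1/p}-c)y_0\neq0$. So the equation $\wp(y_1)=u+c\,\wp(y_0)$ is irreducible over $\ol{k(u)}$, and $k(u)$ is relatively algebraically closed in $k\la y\ra$. Since $c+c^p$ and $c^{p+1}$ lie in $\FF_p$,
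$$u_1-c^pu_0=\wp\big(y_2-(c+c^p)y_1+c^{p+1}y_0\big).$$
The left-hand side does not lie in $\wp(k\la u\ra)$. Hence the relative algebraic closure $L$ of $k\la u\ra$ in $k\la y\ra$ is strictly larger than $k\la u\ra$.

Suppose that $L=k\la v\ra$. Lemma \ref{lemma: width} holds in every characteristic. It shows that $u$ and $v$ have the same width and that $u\in k(v_j)$ for some $j$. Then $k(v_j)=k(u)$ and $L=k\la u\ra$, a contradiction. So $L$ is relatively algebraically closed but not simple, and Theorem \ref{theo: main} fails in characteristic $p$.
\end{ex}

\end{document}
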